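# Counting solutions of Littlewood's inequality: the optimal order and a linear bound for the exceptional set

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Write $\langle t\rangle$ for the distance from $t$ to $\mathbb Z$. For $x=(\alpha,\beta)\in\mathbb R^2$ and $\varepsilon>0$ put
$$D_\varepsilon(x,N)=\#\{1\le n\le N:\ n\langle n\alpha\rangle\langle n\beta\rangle<\varepsilon\}.$$
Littlewood's conjecture says that $D_\varepsilon(x,N)\to\infty$ for all $x$ and $\varepsilon$.

**Known results.** Einsiedler, Katok and Lindenstrauss [EKL] proved the conjecture outside a set of Hausdorff dimension zero. For Lebesgue almost every $x$, a theorem of Wang and Yu [WY] (see also [H, Theorem 4.6]) gives
$$D_\varepsilon(x,N)\sim2\varepsilon(\log N)^2.\tag{1}$$
Chow and Technau [CT] obtained a lower bound of this order for each non-Liouville $\beta$ and Lebesgue almost every $\alpha$.

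Outside sets of small dimension, the best bound I know of is due to Usuki [U2], improving [U1]. For $0<\gamma<1$, all $x$ outside a set of dimension at most $15\sqrt\gamma$, and $0<\varepsilon<(4e^2)^{-1}$, it states that
$$\liminf_{N\to\infty}\frac{(\log\log N)^2}{(\log N)^2}D_\varepsilon(x,N)\ge\frac\gamma{72}.\tag{2}$$

**New results.** We measure the count against (1). Put
$$\kappa(x)=\inf_{\varepsilon>0}\ \liminf_{N\to\infty}\frac{D_\varepsilon(x,N)}{2\varepsilon(\log N)^2},\qquad Z(\gamma)=\{x\in\mathbb R^2:\kappa(x)\le\gamma\}.$$

**Theorem 1.** *For every $0\le\gamma<1$,*
$$\dim_H Z(\gamma)\le2\gamma.$$
*In particular, every $x$ outside the zero-dimensional set $Z(0)$ has $\kappa(x)>0$ and satisfies*
$$\liminf_{N\to\infty}\frac{D_\varepsilon(x,N)}{(\log N)^2}\ge2\kappa(x)\,\varepsilon\qquad\text{for all }\varepsilon>0.$$

Thus the left side of (2) is infinite outside a set of dimension zero. By (1), the order $\varepsilon(\log N)^2$ is optimal. The dimension bound is linear in $\gamma$, and it is nontrivial for every proportion $\gamma<1$ of the generic count.

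The next theorem determines the order of the codimension as $\gamma\to1$. It also shows that the factor $2$ in Theorem 1 cannot be replaced by a smaller constant.

**Theorem 2.** *For every $0\le\gamma<1$,*
$$\dim_HZ(\gamma)\le2-\sqrt{3(1-\gamma)/8}.$$
*There is an absolute constant $C$ such that, for all $\gamma<1$ sufficiently close to $1$,*
$$\dim_HZ(\gamma)\ge2-C\sqrt{1-\gamma}.$$

We also obtain a result on every fibre. Let $\dim_A$ denote Assouad dimension.

**Theorem 3.** *For every $\beta\in\mathbb R$, $K\subset[0,1]$ and $0\le\gamma<1$,*
$$\dim_H\{\alpha\in K:\kappa(\alpha,\beta)\le\gamma\}\le\sqrt\gamma\,\dim_AK.$$

For example, let $K$ be Ahlfors regular of positive dimension, such as the middle-third Cantor set or the set of numbers with partial quotients in $\{1,2\}$. Then for *every* $\beta$, and almost every $\alpha\in K$ with respect to Hausdorff measure, $D_\varepsilon((\alpha,\beta),N)\ge(2-o(1))\varepsilon(\log N)^2$ for all $\varepsilon>0$.

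No optimality of the dimension bound is claimed for small $\gamma$. The set $Z(0)$ contains any counterexample to Littlewood's conjecture and may be empty.

**Method.** Following Usuki, we apply the measure rigidity of [EKL] to empirical measures. Section 2 refines two devices from [U2]: a tessellation, whose idea goes back to [BFG], and the use of multiples of short vectors. The main new idea is in Section 4. A coarse description of the orbit along *any one* segment crossing the positive cone already determines $x$ to high precision.

**Notation.** Let $G=\mathrm{SL}_3(\mathbb R)$. Let $X$ be the space of unimodular lattices in $\mathbb R^3$, with Haar probability measure $m$, and let $\pi(g)=g\mathbb Z^3$. Put
$$a_{s,t}=\mathrm{diag}(e^{-s-t},e^s,e^t),\qquad\tau_x=\begin{pmatrix}1&0&0\\ \alpha&1&0\\ \beta&0&1\end{pmatrix},\qquad\Lambda_x=\tau_x\mathbb Z^3.$$
Then
$$a_{s,t}\,\tau_{(\alpha,\beta)}\,a_{s,t}^{-1}=\tau_{(e^{2s+t}\alpha,\ e^{s+2t}\beta)}.\tag{3}$$
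Let $A=\{a_{s,t}:s,t\in\mathbb R\}$ and $A_{\mathbb Z}=\{a_{i,j}:i,j\in\mathbb Z\}$. For $z\in\mathbb R^3$ let $\|z\|$ be the supremum norm and $\mathrm{Nm}(z)=|z_1z_2z_3|$. Let $\lambda(y)$ be the least norm of a nonzero vector of $y\in X$. Diameters refer to a fixed right-invariant Riemannian metric on $G$ and its quotient on $X$.

Throughout, $T$ is a large integer, and
$$\Delta_T=\{(i,j)\in\mathbb Z_{\ge0}^2:i+j\le T\},\qquad\mu_{x,T}=\frac1{|\Delta_T|}\sum_{(i,j)\in\Delta_T}\delta_{a_{i,j}\Lambda_x}.$$

## 2. Few solutions force a large zero-entropy component

We use two known results.

**Siegel's formula** [S]. For Borel $f\ge0$ on $\mathbb R^3$, the function $\widehat f(y)=\sum_{z\in y\setminus0}f(z)$ satisfies $\int\widehat f\,dm=\int f$.

**Measure rigidity** [EKL, Corollary 1.4]. An $A$-invariant ergodic probability measure on $X$ with positive entropy for some element of $A$ equals $m$.

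The same holds for $A_{\mathbb Z}$ [U2, Proposition 2.1]: average the measure over $A/A_{\mathbb Z}$ and use the $A_{\mathbb Z}$-ergodicity of $m$. By ergodic decomposition, every $A_{\mathbb Z}$-invariant probability measure $\mu\ne m$ therefore has the form
$$\mu=p\,m+(1-p)\mu_0,\qquad0\le p<1,\tag{4}$$
where $\mu_0$ is an invariant probability measure with zero entropy for every element of $A_{\mathbb Z}$. For $\mu=m$ we put $p=1$.

**Lemma 4.** *Fix $\varepsilon>0$ and let $c=\min(1/2,\varepsilon^{1/3})$. Suppose that $D_\varepsilon(x,e^T)\le2\varepsilon T^2$ and that $T$ is large in terms of $\varepsilon$. Then:*

*(a) $\lambda(a_{i,j}\Lambda_x)\ge T^{-3}$ for all $(i,j)\in\Delta_T$;*

*(b) $\mu_{x,T}\{\lambda<\delta\}\ll_\varepsilon\delta^{1/2}+T^{-1/2}$ for $0<\delta\le c/2$.*

*Proof.* For $z\in\Lambda_x\setminus0$ put $h(z)=\min_{\Delta_T}\|a_{i,j}z\|$. If $h(z)<c$, then $|z_2|,|z_3|<1/2$, $|z_1|\le e^T$ and $\mathrm{Nm}(z)<\varepsilon$. So $z_1\neq0$, the vector $z$ is determined by $z_1$, and $|z_1|$ is counted by $D_\varepsilon(x,e^T)$.

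Let $\mathcal V$ be the set of primitive $z\in\Lambda_x$ with $z_1>0$ and $h(z)\le c/2$. Each $z\in\mathcal V$ has at least $c/(2h(z))$ positive multiples with $h<c$, and all these vectors are distinct. Hence
$$\sum_{z\in\mathcal V}h(z)^{-1}\ll_\varepsilon T^2.\tag{5}$$
This proves (a).

For (b), discard the $O(T^{3/2})$ points of $\Delta_T$ within distance $\sqrt T$ of the sides of the triangle. At a remaining point with $\lambda(a_{i,j}\Lambda_x)<\delta$, choose $z\in\mathcal V$ with $\|a_{i,j}z\|<\delta$.

If some coordinate of $a_{i,j}z$ has modulus at most $e^{-3}\|a_{i,j}z\|$, multiply it by $e^2$ and the other two by $e^{-1}$. This moves $(i,j)$ by $(-1,-1)$, $(2,-1)$ or $(-1,2)$, and divides the norm by $e$. Repeat as long as possible. By (a), the process stops after $O(\log T)$ steps, inside $\Delta_T$. At the final point the moduli of the coordinates are within a factor $e^3$ of each other, so $\mathrm{Nm}(z)\ge e^{-6}h(z)^3$.

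Whenever $\|a_{i,j}z\|\le1$, all coordinates of $a_{i,j}z$ have modulus in $[\mathrm{Nm}(z),1]$. So a given $z$ is chosen at most
$$\bigl(1+\log(1/\mathrm{Nm}(z))\bigr)^2\ll h(z)^{-1/2}\le\delta^{1/2}h(z)^{-1}$$
times. Summing with (5) gives (b). ∎

**Lemma 5.** *Let $\gamma<1$, and suppose that $D_\varepsilon(x,e^T)\le2\gamma\varepsilon T^2$ for infinitely many $T$. Along a subsequence of these $T$, the measures $\mu_{x,T}$ converge to a probability measure of the form (4) with $p\le\gamma$.*

*Proof.* By Lemma 4(b) and Mahler's criterion, a subsequence converges to a probability measure $\mu$. It is $A_{\mathbb Z}$-invariant, because $(\Delta_T)$ is a Følner sequence.

The bounded open set
$$\Omega=\{z:\ z_1>0,\ e^{-1}<|z_2|,|z_3|<1,\ \mathrm{Nm}(z)<\varepsilon\}$$
has volume $4\varepsilon$, and the sets $a_{i,j}^{-1}\Omega$ are disjoint. For $i,j\ge1$ with $i+j\le T-\log(e^2\varepsilon)$, the points of $\Lambda_x$ in these sets give distinct solutions $n\le e^T$. These conditions omit only $O(T)$ points of $\Delta_T$, which does not change the limit measure.

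The function $y\mapsto\#(y\cap\Omega)$ is nonnegative and lower semicontinuous. With Siegel's formula we obtain, along the subsequence,
$$4\varepsilon p\le\int\#(y\cap\Omega)\,d\mu(y)\le\liminf\frac{D_\varepsilon(x,e^T)}{|\Delta_T|}\le4\varepsilon\gamma.\qquad∎$$

## 3. Thin sets

Fix $b\in A_{\mathbb Z}$ and $0<\eta<1/3$. Call an open set $W\subset X$ **$(r,L)$-thin** if every $S\subset G$ with $\operatorname{diam}S\le r$ and $\pi(S)\subset W$ is a union of at most $e^{\eta L}$ sets $S'$ with $\operatorname{diam}(b^LS')\le r$.

The next lemma is a version of the covering description of entropy [K].

**Lemma 6.** *Let $\mu_0$ be a $b$-invariant probability measure with zero entropy. For every sufficiently small $r$, and every integer $L$ sufficiently large in terms of $r$, there is an $(r,L)$-thin set $W$ with $\mu_0(W)>1-\eta$.*

*Proof.* Left multiplication by $b$ is $\ell$-Lipschitz on $G$, where $\ell=\|\mathrm{Ad}\,b\|$. There is $C_b\geq 1$, independent of $r\le1$, such that every subset of $G$ of diameter at most $\ell r$ is a union of $C_b$ sets of diameter at most $r$.

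Choose $\theta>0$ with $\theta\log C_b\le\eta/2$, and a compact $Y\subset X$ with $\mu_0(Y)>1-\theta\eta/3$. Let $r$ be so small that $\pi$ is isometric on every set of diameter at most $\ell r$ whose image meets the $r$-neighbourhood of $Y$.

Cover $Y$ by finitely many balls centred in $Y$, with radii less than $r/2$ and $\mu_0$-null boundaries. Removing from each ball the closures of the earlier ones gives disjoint open sets $P_1,\dots,P_k$. Let $P_0$ be the complement of their union, so that $\mu_0(P_0)<\theta\eta/3$.

The itinerary of $y\in X$ is the word $(\omega_1,\dots,\omega_L)$ with $b^ly\in P_{\omega_l}$. Since the entropy is zero, the itineraries of measure less than $e^{-\eta L/2}$ have total measure $o(1)$ as $L\to\infty$. By Markov's inequality, those with more than $\theta L$ zeros have total measure at most $\eta/3$. At most $e^{\eta L/2}$ itineraries remain. Let $W$ be the union, over these, of the open sets
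$$W_\omega=\{y:\ b^ly\in P_{\omega_l}\text{ whenever }\omega_l\ne0\}.$$
Then $\mu_0(W)>1-\eta$ for large $L$.

Given $S$ as in the definition, first split it into at most $e^{\eta L/2}$ sets, each projecting into one $W_\omega$. Suppose that a piece $S'$ has $\operatorname{diam}(b^{l-1}S')\le r$, so that $\operatorname{diam}(b^lS')\le\ell r$.

- If $\omega_l\ne0$, then $b^lS'$ projects isometrically into $P_{\omega_l}$, so its diameter is at most $r$.
- If $\omega_l=0$, split $S'$ into $C_b$ pieces whose images under $b^l$ have diameter at most $r$.

After $L$ steps there are at most $e^{\eta L/2}C_b^{\theta L}\le e^{\eta L}$ pieces. ∎

Fix $0\le\gamma<1$. Let $E_T(W)$ be the set of $x\in[0,1)^2$ such that

1. $\lambda(a_{i,j}\Lambda_x)\ge T^{-3}$ for all $(i,j)\in\Delta_T$;
2. $\mu_{x,T}(W)>1-\gamma-2\eta$.

**Proposition 7.** *Let $0<r_0\le\eta$. Then $Z(\gamma)\cap[0,1)^2$ is covered by countably many sets $\limsup_TE_T(W)$, where each $W$ is $(r,L)$-thin for some $r,L$ with $e^{-\eta L}\le r\le r_0$.*

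*Proof.* Each such $W$ defines an open subset $\{\nu:\nu(W)>1-\gamma-2\eta\}$ of the space of probability measures on $X$. That space is second countable, so countably many $W$ give the same union of open subsets.

Let $x\in Z(\gamma)$ and $\gamma<\gamma'<\min(1,\gamma+\eta)$. For some $\varepsilon$, Lemma 5 applies with $\gamma'$ and gives a limit $\mu$. By Lemma 6, some admissible $W$ has
$$\mu(W)>(1-\gamma')(1-\eta)>1-\gamma-2\eta.$$
Hence some $W$ in our countable family has $\mu(W)>1-\gamma-2\eta$. Condition 2 then holds for all large $T$ in the subsequence, and condition 1 holds by Lemma 4(a). ∎

Since $Z(\gamma)$ is $\mathbb Z^2$-periodic, for the upper bounds it suffices to estimate the dimension of one set $\limsup E_T(W)$ and then let $\eta\to0$.

In Sections 4 and 5 we fix $W,r,L$, write $E_T=E_T(W)$, and take $T$ large in terms of these. We take $r_0$ below a small absolute constant. Constants in $O(\cdot)$ are absolute. We will use
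$$1/\eta\le1/r\le e^{\eta L},\qquad1/L\le\eta.\tag{6}$$

## 4. Proof of Theorem 1

Take $b=a_{1,-1}=\mathrm{diag}(1,e,e^{-1})$, so that $b^ia_{0,q}=a_{i,q-i}$.

**Lemma 8 (recovering $x$ from a segment).** *Let $x,x'\in E_T$ and $0\le q\le T$, with $q$ an integer. Suppose that $a_{0,q}\Lambda_{x'}=g\,a_{0,q}\Lambda_x$, where both $g$ and $b^qgb^{-q}$ are within distance $T^{-4}$ of the identity. Then $\|x-x'\|\le e^{-2q}$ modulo $\mathbb Z^2$.*

*Proof.* Both $a_{0,q}\Lambda_x$ and $a_{0,q}\Lambda_{x'}$ contain the basis vector $\mathbf e_2$. So $g\mathbf e_2-\mathbf e_2$ belongs to $a_{0,q}\Lambda_{x'}$. Its norm is $O(T^{-4})$, so it is zero by condition 1.

Likewise $b^qgb^{-q}$ maps $a_{q,0}\Lambda_x$ to $a_{q,0}\Lambda_{x'}$, and both lattices contain $\mathbf e_3$. So $b^qgb^{-q}$ fixes $\mathbf e_3$, and hence so does $g$.

A matrix of determinant one fixing $\mathbf e_2$ and $\mathbf e_3$ has the form $\tau_y$. By (3), we can write $a_{0,q}^{-1}ga_{0,q}=\tau_{(\xi,\zeta)}$. This matrix maps $\Lambda_x$ to $\Lambda_{x'}$, so $(\xi,\zeta)\equiv x'-x\pmod{\mathbb Z^2}$. Again by (3),
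$$g=\tau_{(e^q\xi,\ e^{2q}\zeta)},\qquad b^qgb^{-q}=\tau_{(e^{2q}\xi,\ e^q\zeta)}.$$
Both are close to the identity, so $|\xi|,|\zeta|\le e^{-2q}$. ∎

We need two elementary covering facts.

**(C1)** *Any $S\subset G$ of diameter at most $r$ is a union of $O(e^{4L})$ sets $S'$ with $\operatorname{diam}(b^LS')\le r$.*

Let $B$ be the ball of radius $r/4$ about the identity, and $V=B\cap b^{-L}Bb^L$. The expanding eigenvalues of $\mathrm{Ad}\,b$ are $e,e,e^2$. Exponential coordinates show that $V$ has Haar measure $\gg r^8e^{-4L}$. A maximal disjoint family of sets $Vg_k$ with $g_k\in S$ therefore has $O(e^{4L})$ members. The sets $V^{-1}Vg_k$ cover $S$, and their images under $b^L$ have diameter at most $r$.

**(C2)** *A subset of $G$ of diameter $O(\log T)$ is a union of $T^{O(1)}$ sets of diameter at most $T^{-4}$.*

This holds because balls in $G$ have at most exponential volume growth.

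Now let $x\in E_T$. The segments $i+j=q$ with $q<\sqrt T$ contain only $O(T)$ points. By condition 2, there is therefore an integer $q\in[\sqrt T,T]$ such that
$$\#\{0\le i\le q:\ b^ia_{0,q}\Lambda_x\notin W\}\le(\gamma+3\eta)(q+1).$$
For some residue $l\in[0,L)$, the set $I$ of these indices congruent to $l$ modulo $L$ satisfies
$$|I|\le(\gamma+3\eta)(q+1)/L.$$
Sort the points of $E_T$ into classes according to $(q,l,I)$. For a given $q$ there are at most $L2^{q/L+1}=e^{O(\eta q)}$ classes.

Fix a class. By condition 1 and Minkowski's second theorem, each $x$ in it has a lift $g_x\in G$ of $a_{0,q}\Lambda_x$ with entries $O(T^6)$. These lifts lie within distance $O(\log T)$ of the identity. By (C2), they can be split into $T^{O(1)}$ sets $S$ of diameter at most $T^{-4}$. For large $T$, each has $\operatorname{diam}(b^lS)\le r$.

For $i=l,l+L,\dots$, as long as $i+L\le q$, split each current piece so that the images under $b^{i+L}$ have diameter at most $r$.

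- If $i\notin I$, then $\pi(b^iS)\subset W$, so $e^{\eta L}$ pieces suffice.
- If $i\in I$, then $O(e^{4L})$ pieces suffice by (C1).

At the end, $\operatorname{diam}(b^qS)$ is bounded in terms of $L$. One more application of (C2) gives pieces satisfying
$$\operatorname{diam}S\le T^{-4},\qquad\operatorname{diam}(b^qS)\le T^{-4}.$$
By (6) and $q\ge\sqrt T$, their number is at most
$$T^{O(1)}e^{\eta q}\bigl(O(e^{4L})\bigr)^{|I|}\le e^{(4\gamma+O(\eta))q}.$$
If $g_x$ and $g_{x'}$ lie in the same piece, then by right invariance Lemma 8 applies to $g=g_{x'}g_x^{-1}$.

We have thus covered $E_T$, viewed in $\mathbb R^2/\mathbb Z^2$, by using for each $q\in[\sqrt T,T]$ at most $e^{(4\gamma+C_1\eta)q}$ sets of diameter at most $e^{-2q}$. Here $C_1$ is absolute. If $2d>4\gamma+C_1\eta$, then
$$\sum_T\sum_{q\ge\sqrt T}e^{(4\gamma+C_1\eta)q}e^{-2dq}<\infty.$$
Hence $\dim_H\limsup E_T\le2\gamma+C_1\eta/2$. Proposition 7 and $\eta\to0$ prove Theorem 1. ∎

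## 5. Theorem 3 and the upper bound in Theorem 2

Now take $b=a_{1,1}$. For $(i,j)\in\Delta_T$ write $u=2i+j$ and $v=i+2j$. Both lie in $[0,2T]$.

Call an integer $u\in[0,2T]$ **rich** for $x$ if at least $\eta T$ points $(i,j)\in\Delta_T$ with $2i+j=u$ satisfy $a_{i,j}\Lambda_x\in W$. Define rich values of $v$ in the same way.

Let $K\subset[0,1]$, $0\le\delta\le1$ and $C_K\geq1$ have the following property: for every interval $J$ and every $R\ge1$, the set $K\cap J$ is covered by $C_KR^\delta$ intervals of length $|J|/R$. By definition, $\dim_AK$ is the infimum of such $\delta$. We take $r_0\le1/C_K$, so that $C_K\le e^{\eta L}$.

**Lemma 9.** *Let $J'$ be an interval of length $e^{-2T}$, and let $0\le n\le 2T$. Consider the $\alpha\in K$ such that, for some $\beta\in J'$, some residue class modulo $3L$ contains at least $n/(3L)$ values of $u$ that are rich for $(\alpha,\beta)$. These $\alpha$ are covered by*
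$$\exp\bigl(\delta(2T-n)+O(\eta T)\bigr)$$
*intervals of length $e^{-2T}$. The same holds with the roles of $(\alpha,u)$ and $(\beta,v)$ exchanged.*

*Proof.* Fix $u$ and an interval $J$ of length $e^{-u}$. Cover $J$ by consecutive cells of length $e^{-u-3L}$. Say that a point $(i,j)\in\Delta_T$ with $2i+j=u$ *marks* a cell if the cell contains some $\alpha\in J$ with $a_{i,j}\Lambda_{(\alpha,\beta)}\in W$ for some $\beta\in J'$.

By (3) and $v\le2T$, the set
$$\{a_{i,j}\tau_x:\ x\in J\times J',\ a_{i,j}\Lambda_x\in W\}$$
is a union of $O(r^{-2})$ sets of diameter at most $r$. By thinness, it is a union of $O(r^{-2}e^{\eta L})$ sets whose images under $b^L$ have diameter at most $r$. On each of these, (3) shows that $\alpha$ varies by at most $e^{-u-3L}$. By (6), each $(i,j)$ therefore marks $e^{O(\eta L)}$ cells.

There are at most $T+1$ points $(i,j)$ on the line. If $u$ is rich for some $(\alpha,\beta)\in J\times J'$, the cell containing $\alpha$ is marked at least $\eta T$ times. By double counting and (6), there are only $e^{O(\eta L)}$ such cells.

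Now fix the residue $l\in[0,3L)$ and the set of rich values among $l,l+3L,\dots$ in $[0,2T]$. There are $e^{O(\eta T)}$ choices. Start with $O(e^{3L})$ intervals of length $e^{-l}$ covering $[0,1]$, and refine successively from length $e^{-u}$ to length $e^{-u-3L}$. A rich $u$ multiplies the number of intervals by at most $e^{O(\eta L)}$. Any other $u$ multiplies it by at most $C_Ke^{3L\delta}$. There are at most $2T/(3L)+1$ steps, and at least $n/(3L)$ of them are rich. This gives the bound. The proof for $(\beta,v)$ is identical. ∎

*Proof of Theorem 3.* By periodicity we may assume $\beta\in[0,1)$. The line $2i+j=u$ contains $\frac12\min(u,2T-u)+O(1)$ points of $\Delta_T$. Let $x\in E_T$, and let $P$ be its set of non-rich values of $u$. Counting the points with $a_{i,j}\Lambda_x\notin W$ gives
$$(\gamma+2\eta)|\Delta_T|\ge\sum_{u\in P}\tfrac12\min(u,2T-u)-O(\eta T^2)\ge\frac{|P|^2}8-O(\eta T^2).$$
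So the number of rich values is at least $n=2T\bigl(1-\sqrt{\gamma+O(\eta)}\bigr)$. Some class modulo $3L$ contains at least $n/(3L)$ of them.

By Lemma 9, the set $\{\alpha\in K:(\alpha,\beta)\in E_T\}$ is covered by
$$\exp\Bigl(2T\delta\sqrt{\gamma+O(\eta)}+O(\eta T)\Bigr)$$
intervals of length $e^{-2T}$. Its limsup has dimension at most $\delta\sqrt{\gamma+O(\eta)}+O(\eta)$. Let $\eta\to0$ and take the infimum over $\delta$. ∎

*Proof of the upper bound in Theorem 2.* Let $x\in E_T$. Among the points with $a_{i,j}\Lambda_x\in W$, only $O(\eta T^2)$ have $u$ or $v$ non-rich. So at least $(1-\gamma-O(\eta))T^2/2$ points have both values rich.

Let $M$ be the largest number of rich $u$, or of rich $v$, in one class modulo $3$. The pair $(u,v)$ determines $(i,j)$, and $u+v\equiv0\pmod3$. Hence at most $3M^2$ points have both values rich, and
$$3M\ge n:=T\sqrt{\tfrac32(1-\gamma-O(\eta))}.$$
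Some class modulo $3L$ contains at least $M/L\ge n/(3L)$ rich values of the same kind.

Apply both forms of Lemma 9, with $K=[0,1]$ and $\delta=1$, to $\lceil e^{2T}\rceil$ intervals $J'$ covering $[0,1]$. This covers $E_T$ by $\exp(4T-n+O(\eta T))$ squares of side $e^{-2T}$. Thus $\dim_H\limsup E_T\le2-n/(2T)+O(\eta)$. Let $\eta\to0$. ∎

## 6. The lower bound in Theorem 2

We make the orbit follow a compact $A$-orbit on a hexagon of width proportional to $wT$. This removes a proportion $2w^2$ of the solutions and costs $O(w)$ in dimension.

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. The following estimates are due to Kleinbock and Margulis [KM]; this form is in [BG, Section 2]. There are $0<\delta_0<1$ and $k_0\in\mathbb N$ such that, with $\mathcal S$ denoting the $C^{k_0}$ norm,
$$\int\varphi(gy)\varphi(y)\,dm(y)=\Bigl(\int\varphi\,dm\Bigr)^2+O\bigl(\|g\|^{-\delta_0}\mathcal S(\varphi)^2\bigr),\tag{7}$$
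$$\int_{\mathbb T^2}\omega(x)\varphi(a_{t,t}\Lambda_x)\,dx=\int\omega\int\varphi\,dm+O\bigl(e^{-\delta_0t}\mathcal S(\omega)\mathcal S(\varphi)\bigr).\tag{8}$$
Here $g\in G$, $t>0$, $\omega\in C^\infty(\mathbb T^2)$ and $\varphi\in C_c^\infty(X)$. Adding a constant to $\varphi$ preserves (8).

We also use Falconer's large intersection theorem [F] in the following form, where $\mathcal H^d_\infty$ is Hausdorff content.

**(F)** *Let $V_T\subset\mathbb R^2$ be open, $0<d\le2$ and $c>0$. Suppose that $\liminf_T\mathcal H^d_\infty(V_T\cap Q)\ge c\ell^d$ for every dyadic square $Q$, where $\ell$ is its side. Then $\dim_H\limsup V_T\ge d$.*

### 6.1. Translates of a compact orbit

Let $y_*\in X$ be the rescaled ring of integers of a fixed totally real cubic field. By the unit theorem, $Ay_*$ is compact. Let $\mu_*$ be its invariant probability measure. Fix $\varepsilon>0$ such that $\mathrm{Nm}(z)\ge3\varepsilon$ for all $z\in y_*\setminus0$.

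**Lemma 10.** *Let $0\le f\in C_c^\infty(\mathbb R^3\setminus0)$ and $I(g)=\int\widehat f(gy)\,d\mu_*(y)$. Then $I$ is bounded on $G$. Moreover, $I(g)\to\int f$ as the product of the norms of the rows of $g^{-1}$ tends to infinity.*

*Proof.* Write points of the open orthants as $z=\rho^{1/3}a\iota$, with $\rho>0$, $a=a_{s,t}$ and $\iota\in\{\pm1\}^3$. Then $dz=d\rho\,da$, where $da=ds\,dt$.

Let $A_*$ be the stabiliser of $y_*$ in $A$, and $V$ its covolume. Let $n_\iota(\rho)$ count the $A_*$-orbits of vectors of $y_*$ in the orthant of $\iota$ with $\mathrm{Nm}\le\rho$. This is the number of lattice points in the $\rho^{1/3}$-dilate of a bounded Jordan measurable set of volume $V$. Hence
$$\theta(\rho)=\max_\iota\bigl|n_\iota(\rho)/(V\rho)-1\bigr|$$
is bounded and tends to $0$ as $\rho\to\infty$. Unfolding gives
$$I(g)=\frac1V\sum_\iota\int_A\int_0^\infty f(\rho^{1/3}ga\iota)\,dn_\iota(\rho)\,da.$$
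Replacing $n_\iota(\rho)$ by $V\rho$ gives $\int f$. Integrating the difference by parts in $\rho$, we get
$$\Bigl|I(g)-\int f\Bigr|\le\int|z\cdot\nabla f(z)|\ \theta\bigl(\mathrm{Nm}(g^{-1}z)\bigr)\,dz.$$
So $I$ is bounded. The function $\mathrm{Nm}(g^{-1}z)$ is the product of the row norms times the modulus of a product of three linear forms of norm one. In the stated limit it tends to infinity in measure on $\operatorname{supp}f$, which proves the second claim. ∎

### 6.2. A majorant and a weight

Let $\sigma>0$ be a sufficiently small absolute constant, and let $w>0$ be sufficiently small in terms of $\sigma$. For $0<\varepsilon'<\min(\varepsilon,1)$ consider the compact sets
$$\Omega_1=\{z_1>0,\ e^{-1}\le|z_2|,|z_3|\le1,\ \varepsilon'\le\mathrm{Nm}(z)\le\varepsilon\},$$
$$\Omega_2=\{e^{-1}\le z_1\le1,\ |z_2|,|z_3|\le e,\ \mathrm{Nm}(z)\le\varepsilon'\}.$$
The first has volume at most $4\varepsilon$, and the volume of the second tends to $0$ with $\varepsilon'$. So we can fix $\varepsilon'$ and a smooth $f\ge1_{\Omega_1\cup\Omega_2}$, compactly supported in $\{z_1>0,\ \mathrm{Nm}<2\varepsilon\}$, with $\int f\le4\varepsilon(1+w^2/2)$.

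Put $F_{i,j}(x)=\widehat f(a_{i,j}\Lambda_x)$. We claim that
$$D_\varepsilon(x,\varepsilon'e^T)\le\sum_{\Delta_T}F_{i,j}(x).\tag{9}$$
A solution $n\le\varepsilon'e^T$ gives a vector $z=(n,z_2,z_3)\in\Lambda_x$ with $|z_2|,|z_3|\le1/2$ and $\mathrm{Nm}(z)<\varepsilon$.

- If $\mathrm{Nm}(z)\ge\varepsilon'$, choose $i,j\ge0$ with $a_{i,j}z\in\Omega_1$. Then $ne^{-i-j}\ge\varepsilon'$, so $i+j\le T$.
- Otherwise let $q=\lceil\log n\rceil\le T$. Take the largest integer $i\in[0,q]$ with $e^i|z_2|\le e$, and put $j=q-i$. If $j>0$, then $e^i|z_2|>1$, so $e^j|z_3|\le e^q|z_2z_3|\le e$. This bound is clear if $j=0$. Thus $a_{i,j}z\in\Omega_2$.

This proves (9).

Let $h=\exp(e^{-wT}Y)$, where $Y$ is random with a fixed smooth compactly supported density on the Lie algebra of $G$. Let $y$ have law $\mu_*$, independently of $h$. The law of $hy$ is $\phi\,dm$, where $\phi$ is smooth, is supported in a fixed compact set, and has $\mathcal S(\phi)\le e^{O(wT)}$. Put
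$$a_*=a_{T/3,T/3},\qquad\Phi(x)=\phi(a_*\Lambda_x).$$
Below, $T\to\infty$ with $w$, $f$ and $\omega$ fixed. Constants in exponents are absolute, and all estimates are uniform in $(i,j)$.

**Proposition 11.** *For each $\omega\in C^\infty(\mathbb T^2)$,*
$$\int\omega\Phi\to\int\omega,\qquad\frac1{|\Delta_T|}\sum_{\Delta_T}\int\omega\Phi F_{i,j}\to(1-2w^2)\int f\int\omega.$$

*Proof.* The first limit follows from (8). For the second, write $u=2i+j$ and $v=i+2j$ as before.

**Near range: $|u-T|,|v-T|\le\sigma T$.** Put $a=a_{i,j}a_*^{-1}$. The function $y\mapsto\widehat f(ay)\phi(y)$ is supported in a fixed compact set and has $C^{k_0}$ norm at most $e^{O(\sigma T)}$. By (8) and the $A$-invariance of $\mu_*$,
$$\int\omega\Phi F_{i,j}=\mathbb E\,I(aha^{-1})\int\omega+o(1).$$
Conjugation by $a$ multiplies the six off-diagonal entries by $e^{\pm(u-T)}$, $e^{\pm(v-T)}$ and $e^{\pm(u-v)}$. Put $|a|=\max(|u-T|,|v-T|,|u-v|)$.

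If $|a|\le wT-\sqrt T$, then $aha^{-1}\to1$ uniformly. Since $\mathrm{Nm}<2\varepsilon$ on $\operatorname{supp}f$, we get $I(aha^{-1})=0$ for large $T$. These indices fill a hexagon of area $(3+o(1))w^2T^2$ in the $(u,v)$-plane. The map $(i,j)\mapsto(u,v)$ has determinant $3$, so they number $(2w^2+o(1))|\Delta_T|$.

Suppose that $|a|\ge wT+\sqrt T$. With probability $1-o(1)$, every off-diagonal entry of $h^{-1}$ has modulus at least $e^{-wT-\sqrt T/2}$. Then $ah^{-1}a^{-1}$ has diagonal entries $1+o(1)$ and an entry of modulus at least $e^{\sqrt T/2}$. Lemma 10 gives $\mathbb E\,I(aha^{-1})=\int f+o(1)$.

The remaining $O(T^{3/2})$ indices each contribute a bounded amount, by Lemma 10.

**Far range.** We treat $|u-T|>\sigma T$. The case $|v-T|>\sigma T$ is identical, with $\beta$ in place of $\alpha$.

Write $F=F_{i,j}$, and let $\tilde f$ be the Fourier transform of $f$ in its last two variables. Poisson summation gives
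$$F(x)=\sum_{n\asymp e^{i+j}}\ \sum_{k\in\mathbb Z^2}c(n,k)e^{2\pi\sqrt{-1}\,nk\cdot x},\qquad c(n,k)=e^{-i-j}\tilde f(ne^{-i-j},k_1e^{-i},k_2e^{-j}).$$
The coefficients satisfy
$$|c(n,k)|\ll e^{-i-j}(1+|k_1|e^{-i})^{-3}(1+|k_2|e^{-j})^{-3}.$$
The mean $\bar F=\sum_nc(n,0)$ is a Riemann sum for $\int f$. It is bounded and tends to $\int f$ as $i+j\to\infty$. Since $\omega$ is smooth, $\int\omega F=\bar F\int\omega+O(e^{-i-j})$. So it suffices to prove
$$\int F\Psi=o(1),\qquad\text{where }\Psi=\omega(\Phi-1).\tag{10}$$

Let $\Pi_R$ be the orthogonal projection in $L^2(\mathbb T^2)$ onto the frequencies $\xi$ with $|\xi_1|\le R$. By the divisor bound, a nonzero $\xi$ has $O_\epsilon(|\xi|^\epsilon)$ representations $\xi=nk$, for every $\epsilon>0$. Apply Cauchy–Schwarz to each Fourier coefficient of $F$, and then sum over $n$ and $k$. This gives
$$\|F\|_2\le e^{o(T)},\qquad\|\partial_\alpha F\|_2\le e^{u+o(T)},\qquad\|\Pi_R(F-\bar F)\|_2^2\le e^{o(T)}(e^{-i}+Re^{-u}).\tag{11}$$
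For the last bound, $k_1$ takes $O(1+Re^{-i-j})$ values, the sum over $k_2$ contributes $O(e^j)$, and $n$ takes $O(e^{i+j})$ values.

By the bound on $\mathcal S(\phi)$, together with (3) and (8),
$$\|\Psi\|_2\le e^{O(wT)},\qquad\|\partial_\alpha\Psi\|_2\le e^{T+O(wT)},\qquad\int\Psi=o(1).$$

*Case $u>T+\sigma T$.* Here $i\ge u-T>\sigma T$. Take $R=e^{T+\sigma T/2}$. Splitting the frequencies at $R$ gives
$$\Bigl|\int F\Psi\Bigr|\le\Bigl|\bar F\int\Psi\Bigr|+\|\Pi_R(F-\bar F)\|_2\|\Psi\|_2+R^{-1}\|F\|_2\|\partial_\alpha\Psi\|_2.$$
By (11), this is at most $o(1)+e^{-\sigma T/4+O(wT)}$, which proves (10).

*Case $u<T-\sigma T$.* Take $R=e^{T-\sigma T/2}$. Then
$$\Bigl|\int F\Psi\Bigr|\le\|F\|_2\|\Pi_R\Psi\|_2+R^{-1}\|\partial_\alpha F\|_2\|\Psi\|_2.$$
The second term is at most $e^{-\sigma T/2+O(wT)}$. It remains to show that $\|\Pi_R\Psi\|_2$ is exponentially small.

Let $\mathcal A$ average over translations of $\alpha$ by $[0,1/(10R)]$. Its Fourier multiplier has modulus at least $1/2$ for $|\xi_1|\le R$, so $\|\Pi_R\Psi\|_2\le2\|\mathcal A\Psi\|_2$. Put $M=e^{\sigma T/2}/10$. By (3),
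$$\mathcal A\Psi(x)=\omega(x)\varphi(a_*\Lambda_x)+O(e^{O(wT)}/R),\qquad\varphi(y)=\frac1M\int_0^M\phi(\tau_{(t,0)}y)\,dt-1.$$
By (7), $\int\varphi^2\,dm\le M^{-\delta_0}e^{O(wT)}$. Also $\mathcal S(\varphi^2)\le e^{O(\sigma T)}$. Hence (8) gives
$$\int_{\mathbb T^2}\varphi(a_*\Lambda_x)^2\,dx\le e^{-\delta_0\sigma T/2+O(wT)}+e^{-\delta_0T/3+O(\sigma T)}.$$
This is exponentially small by our choice of $\sigma$ and $w$. So (10) holds, and the proposition follows. ∎

### 6.3. The dimension estimate

Define open periodic sets
$$V_T=\Bigl\{x\in\mathbb R^2:\ \sum_{\Delta_T}F_{i,j}(x)<4\varepsilon(1-w^2)|\Delta_T|\Bigr\}.$$
By (9), $\limsup V_T\subset Z(1-w^2)$.

We have $(1-2w^2)\int f\le4\varepsilon(1-\frac32w^2)$. For smooth $\omega\ge0$, Proposition 11 and Markov's inequality therefore give
$$\liminf_T\int_{\mathbb T^2}1_{V_T}\,\omega\Phi\ge\frac{w^2}2\int\omega.$$
Let $\nu_T=\Phi\,dx$ on $\mathbb R^2$, and fix a dyadic square $Q$ of side $\ell$. Approximating $1_Q$ from below, and using periodicity if $\ell>1$, we get
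$$\nu_T(V_T\cap Q)\ge w^2\ell^2/4\qquad\text{for large }T.\tag{12}$$

Let $B$ be a ball of radius $\rho$. If $\rho\ge e^{-\sigma T}$, then $\nu_T(B)\ll\rho^2$. For small balls this follows from (8) applied to a bump function, since the error $e^{-\delta_0T/3+O(\sigma T)}$ is at most $\rho^2$. Larger balls are handled by covering.

Next choose an absolute $C_2>0$ with $\Phi\le e^{C_2wT}$ for large $T$, and put $d=2-2C_2w/\sigma$. If $\rho<e^{-\sigma T}$, then
$$\nu_T(B)\ll e^{C_2wT}\rho^2\le e^{-C_2wT}\rho^d.$$

Thus, for large $T$, all balls of radius $\rho\le2\ell$ satisfy $\nu_T(B)\ll\ell^{2-d}\rho^d$, with an absolute constant. Together with (12), the mass distribution principle gives $\mathcal H^d_\infty(V_T\cap Q)\gg w^2\ell^d$. By (F),
$$\dim_HZ(1-w^2)\ge2-2C_2w/\sigma.$$
Taking $w=\sqrt{1-\gamma}$ completes the proof of Theorem 2. ∎
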